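\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}\def\cM{{\mathcal M}}\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\E{\mathbb E}\def\N{\mathbb N}\def\R{\mathbb R}\def\T{\mathbb T}
\def\Om{\Omega}\def\om{\omega}\def\ve{\varepsilon}
\def\one{\mathbf 1}\def\hcI{\widehat{\cI}}
\DeclareMathOperator{\rise}{rise}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\title{Martingale optimal transport duality\\ on analytic sets of paths}
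\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the duality of martingale optimal transport, with a Fatou-closed quotient set, on every analytic subset of the Skorokhod space. Payoffs may be upper semianalytic, constraints may be discontinuous, and first moments suffice. We also determine how many lower limits of simple integrals the closure requires. For continuous paths without static positions, two suffice and one does not. In particular, the Perkowski--Pr\"omel outer measure has a duality gap on a Borel set. For paths with jumps, no countable number of iterations suffices.
\end{abstract}

\section{Introduction}

Kantorovich duality identifies the cost of dominating a function with its largest expectation over a set of measures. Given a space $\Om$ and a \emph{quotient set} $\cI$ of functions on it, the two quantities are
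$$
\Phi(\xi;\cI):=\inf\{c\in\R: c+\ell\ge\xi\text{ on }\Om\text{ for some }\ell\in\cI\},
\qquad
\sigma_{\cQ}(\xi):=\sup_{Q\in\cQ}\E_Q[\xi].
$$
In martingale optimal transport \cite{BHP,GHT}, $\Om$ consists of paths and $\cQ$ of martingale measures. The set $\cI$ is built from pathwise integrals and a cone $\cG$ of static positions.

In continuous time, pathwise duality was first obtained for uniformly continuous payoffs \cite{DS1,DS2,GTT,HO}. Less regular payoffs call for limits of simple integrals. Modifying an outer measure of Vovk \cite{V12}, Perkowski and Pr\"omel \cite{PP} admit one lower limit. This gives duality for time-invariant payoffs \cite{BCHPP}, and for lower limits of continuous payoffs on $\sigma$-compact sets of continuous paths \cite{BKPT}. Vovk \cite{V16} iterates the lower limit transfinitely, and obtains duality for non-negative lower semicontinuous payoffs on the space of positive continuous paths.

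The two results closest to ours use this transfinite \emph{Fatou-closure} and reach Borel payoffs by capacitability, following Kellerer \cite{K}. Bartl, Kupper and Neufeld \cite{BKN} treat sets of continuous paths for which the pairs of a path and its quadratic variation are restricted to a $\sigma$-compact set. Cheridito, Kiiski, Pr\"omel and Soner \cite[Theorem 3.1]{CKPS} treat non-negative c\`adl\`ag paths. They require that $\Om$ be closed in Jakubowski's $S$-topology, that the elements of $\cG$ be $S$-continuous, and that $\cG$ bound a moment of order $q>1$. These conditions exclude the space of all non-negative continuous paths. They also exclude a marginal constraint before the terminal time, unless the paths are restricted near that date.

Theorem \ref{t.main} removes all of these conditions. It gives a formula for the price on any analytic set of paths and for any cone of Borel constraints satisfying a lower bound. The formula is the usual duality whenever countably many constraints determine the dual set, which is the case in \cite{CKPS}. The proof replaces compactness by a separation lemma on analytic spaces. That lemma extends ideas from the pointwise bipolar theorem of Bartl and Kupper \cite{BK} on $\sigma$-compact spaces and from Choquet's capacitability argument. Delbaen \cite{D} has a related representation theorem for continuous functions on Polish spaces.

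One would like to replace the transfinite closure by a single limit. For the space of all continuous paths, \cite[Section 2.1]{BKPT} records that only an inequality is known between the resulting outer measure and the supremum over martingale measures. Theorem \ref{t.sharp} shows that the inequality can be strict. Theorem \ref{t.two} shows that, nevertheless, a second limit gives duality for every non-negative Borel payoff. With jumps, the full transfinite closure is needed.

Sections \ref{s.setup} and \ref{s.main} contain the definitions and the statements. Section \ref{s.sep} proves the separation lemma, and Section \ref{s.approx} develops the approximation by simple integrals. The two duality theorems are proved in Section \ref{s.proofs}. Counter-examples are in Section \ref{s.counter} and applications in Section \ref{s.fin}.

\section{Set-up}\label{s.setup}

Let $\Om$ be a non-empty analytic subset of the Skorokhod space $\cD([0,T];\R^d)$, with the $J_1$-topology. Let $X$ be the coordinate process, $X_*:=\sup_t|X_t|$, and $\cF^X_t:=\sigma(X_s:s\le t)$. Adaptedness, stopping times and martingales refer to $\cF_t:=\cF^X_{t+}$, with $\cF_T:=\cF_T^X$. We write $\cM$ for the set of Borel probability measures on $\Om$ under which $X$ is a martingale, and put $\sigma_\emptyset:=-\infty$. Set $\T_j:=\{i2^{-j}T:0\le i\le 2^j\}$ and $\T:=\bigcup_j\T_j$.

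A function $\xi:\Om\to(-\infty,\infty]$ is \emph{upper semianalytic} if every set $\{\xi>a\}$ is analytic. Borel functions have this property, and it implies universal measurability. For descriptive set theory we refer to \cite{Ke}.

\subsection{Constraints and quotient sets}

Fix a Borel weight $w:\Om\to[1,\infty)$ with $w\ge|X_T|$. A function is \emph{$w$-bounded below} if it dominates $-Cw$ for some constant $C$. Let $\cG$ be a convex cone, containing $0$, of real Borel functions that are $w$-bounded below. For $\cG_0\subset\cG$ put
$$
\cQ(\cG_0):=\{Q\in\cM:\ \E_Q[w]<\infty,\ \E_Q[\gamma]\le0\text{ for all }\gamma\in\cG_0\}.
$$
We call $\cG$ \emph{countably determined} if $\cQ(\cG)=\cQ(\cG_0)$ for a countable $\cG_0\subset\cG$.

Let $\cE$ be the linear span of the functions $\one_A(X^i_T-X^i_s)$, where $A\in\cF^X_s$ and $X_s$ is bounded on $A$. Fix any set of integrals $\cJ\supset\cE$ whose elements are Borel, $w$-bounded below, and have non-positive expectation under every $Q\in\cM$ with $\E_Q[w]<\infty$. The choice $\cJ=\cE$ is allowed. The \emph{Fatou-closure} $\hcI(\cG)$ is the smallest set that contains $\cG+\cJ$, and contains $\liminf_n\ell_n$ whenever it contains a sequence $(\ell_n)$ with a common lower bound $-Cw$.

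\subsection{Simple integrals}

A \emph{simple integrand} is an adapted process $H$ whose paths are left-continuous step functions with finitely many steps. The \emph{simple integral} $H\cdot X$ is a finite sum on each path. Equivalently, $H=\sum_nh_n\one_{(\tau_n,\tau_{n+1}]}$ with $\cF_{\tau_n}$-measurable $h_n$ and stopping times that reach $T$ on each path. One may take each $h_n$ bounded, by repeating a stopping time until the index exceeds the size of the next position. If $V^1,V^2,\dots$ are simple integrals, $\tau\le\tau'$ are stopping times and $\iota$ is an $\cF_\tau$-measurable index, then $V^\iota_{\cdot\wedge\tau'}-V^\iota_{\cdot\wedge\tau}$ is again a simple integral.

A \emph{capital process} is a process $M=c+H\cdot X$, with $c$ constant and $H$ simple, that is non-negative on $[0,T]\times\Om$. For $\xi\ge0$ define
\begin{align*}
\Phi_1(\xi)&:=\inf\{c:\ \liminf_kM^k_T\ge\xi\text{ for some capital processes }M^k\text{ starting at }c\},\\
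\Phi_2(\xi)&:=\inf\{c:\ \liminf_j\liminf_kM^{j,k}_T\ge\xi\text{ for some capital processes }M^{j,k}\text{ starting at }c\}.
\end{align*}
On continuous paths, $A\mapsto\Phi_1(\one_A)$ is the outer measure of \cite{PP}, in the form used in \cite{BKPT}.

\section{Main results}\label{s.main}

\begin{thm}\label{t.main}
Let $\xi$ be upper semianalytic and $w$-bounded below. Then
\begin{equation}\label{e.min}
\Phi(\xi;\hcI(\cG))=\min\{\sigma_{\cQ(\cG_0)}(\xi):\ \cG_0\subset\cG\text{ countable}\},
\end{equation}
and the infimum defining the left side is attained when it is finite. In particular,
\begin{equation}\label{e.dual}
\Phi(\xi;\hcI(\cG))=\sigma_{\cQ(\cG)}(\xi)
\end{equation}
if $\cG$ is countably determined. This holds if $\cG$ is countably generated, and also if $\gamma/w$ is lower semicontinuous for every $\gamma\in\cG$.
\end{thm}

The Borel duality of \cite[Theorem 3.1]{CKPS} is a special case. Take $w=1+X_*^q$, and let $\cJ$ be the set $\cI(0)$ of that paper, which qualifies by the proof of its Lemma 4.2. As the $S$-topology is weaker than $J_1$, the set $\Om$ there is $J_1$-closed and each $\gamma/w$ is $J_1$-continuous. By Doob's inequality, the moment assumption there makes the condition $\E_Q[w]<\infty$ automatic. Example \ref{ex.count} shows that \eqref{e.dual} can fail for an arbitrary cone.

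We call $\Om$ \emph{stable under stopping} if $\om^t:=\om(\cdot\wedge t)\in\Om$ for all $\om\in\Om$ and $t\in[0,T]$.

\begin{thm}\label{t.two}
Suppose that $\Om\subset C([0,T];\R^d)$ is stable under stopping. Then
$$
\Phi_2(\xi)=\sigma_{\cM}(\xi)\quad\text{for every upper semianalytic }\xi:\Om\to[0,\infty].
$$
\end{thm}

This applies in particular to $\Om=C([0,T];\R^d)$. Unlike Theorem \ref{t.main}, it does not include static positions.

For the last result, let $\cI_0$ be the set of terminal values of simple integrals that are bounded below. For an ordinal $\alpha>0$, let $\cI_\alpha$ be the set of lower limits of sequences in $\bigcup_{\beta<\alpha}\cI_\beta$ with a common constant lower bound.

\begin{thm}\label{t.sharp}
Let $d=T=1$.
\begin{itemize}
\item[\rm(i)] Suppose that $\Om\subset C([0,1];\R)$ contains all continuous paths that start at $1$ and take values in $[\frac12,\frac32]$. Then there is a Borel set $A$ with $\sigma_\cM(\one_A)=0$ and $\Phi_1(\one_A)=1$.
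\item[\rm(ii)] Let $\Om=\cD([0,1];[0,2])$. For every countable ordinal $\alpha$ there is a bounded Borel function $\xi$ with $\sigma_\cM(\xi)=0$ and $\Phi(\xi;\cI_\alpha)=1$.
\end{itemize}
\end{thm}

The space in (ii), with $\cG=\{0\}$, satisfies all assumptions of \cite{CKPS}.

\section{Separation on analytic spaces}\label{s.sep}

\begin{lem}\label{l.sep}
Let $g_1,g_2,\dots$ be real Borel functions on $\Om$, each bounded below. Let $\cA$ be a set of bounded functions on $\Om$ such that
\begin{itemize}
\item[\rm(a)] $\cA$ contains every bounded function dominated by a finite non-negative linear combination of the $g_n$;
\item[\rm(b)] if $f_n\in\cA$ increase pointwise to a bounded function, then the limit is in $\cA$.
\end{itemize}
If $f\notin\cA$ is bounded and upper semianalytic, then there is a Borel probability measure $\mu$ on $\Om$ with $\mu(f)>0$ and $\mu(g_n)\le0$ for all $n$.
\end{lem}

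\begin{proof}
\step1 By (b), $f-\ve\notin\cA$ for some $\ve>0$. Fix $b<\inf f-\ve$. The set
$$
\{(\om,r,y)\in\Om\times\R\times\R^\N:\ b\le r<f(\om)-\ve,\ y_n=g_n(\om)\text{ for all }n\}
$$
is analytic, so it is the image of $\N^\N$ under a continuous map $z\mapsto(\pi(z),r(z),y(z))$. The map $\pi$ is onto $\Om$, and $r$ and all $g_n\circ\pi$ are continuous. For bounded $F$ on $\N^\N$, put $F^\sharp(\om):=\sup\{F(z):\pi(z)=\om\}$. Then $r^\sharp=f-\ve$, and $F_n\uparrow F$ implies $F_n^\sharp\uparrow F^\sharp$.

\step2 Let $i(1),i(2),\dots$ list each element of $\N$ infinitely often. Set $F_0:=r$ and
$$
F_s(z):=F_{s-1}(z)-\one_{\{z_{i(s)}>\kappa_s\}}.
$$
The right side increases to $F_{s-1}$ as $\kappa_s\to\infty$. By (b), we can therefore choose the integers $\kappa_s$ recursively so that $F_s^\sharp\notin\cA$ for all $s$.

\step3 Let $K_s\subset\R^{s+1}$ be the closed convex hull of the range of the bounded map
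$$
\big(F_s,\ (g_1\wedge s)\circ\pi,\ \dots,\ (g_s\wedge s)\circ\pi\big).
$$
We claim that $K_s$ meets $[0,\infty)\times(-\infty,0]^s$. Otherwise, strict separation gives $a_0,\dots,a_s\ge0$ with
$$
\sup_z\Big[a_0F_s(z)-\sum_{n=1}^sa_n(g_n\wedge s)(\pi(z))\Big]<0.
$$
Since $F_s$ is bounded, we may assume $a_0>0$. Then $F_s^\sharp\le\sum_n(a_n/a_0)g_n$, which contradicts (a) and Step 2. Hence there is a finitely supported probability $\mu_s$ on $\N^\N$ with
$$
\mu_s(F_s)\ge-1/s,\qquad \mu_s((g_n\wedge s)\circ\pi)\le1/s\quad(n\le s).
$$

\step4 The first inequality gives $\sum_{u\le s}\mu_s(z_{i(u)}>\kappa_u)\le C:=\sup r+1$. Fix a coordinate $i$ and $J\in\N$, and let $\kappa$ be the largest $\kappa_u$ among the first $J$ indices $u$ with $i(u)=i$. Then $\mu_s(z_i>\kappa)\le C/J$ for all large $s$. So each sequence of coordinate marginals is tight, and hence $(\mu_s)$ is tight.

Let $\nu$ be a weak limit point. Since $r\ge F_s$, we have $\nu(r)\ge0$. Also $\nu((g_n\wedge L)\circ\pi)\le0$ for all $n$ and $L$. By monotone convergence, $\mu:=\nu\circ\pi^{-1}$ satisfies $\mu(g_n)\le0$. Finally, $\mu(f)\ge\nu(r)+\ve>0$.
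\end{proof}

\section{Approximation results}\label{s.approx}

In this section $\Om$ is as in Theorem \ref{t.two}. We show that a lower limit of processes that can be followed by simple integrals can itself be followed by a single sequence of simple integrals, outside a small set.

\subsection{Trackable processes}

For $y:[0,T]\to\R$ let $\rise(y):=\sup_{s\le t}(y_t-y_s)$.

\begin{dfn}
A set $N\subset\Om$ is \emph{negligible} if there are capital processes $M^{j,k}$ starting at $1$ with $\liminf_j\liminf_kM^{j,k}_T=\infty$ on $N$. A property holds \emph{typically} if it holds outside a negligible set. A progressively measurable process $U$ is \emph{trackable} if there are simple integrals $V^k$, its \emph{trackers}, such that typically $U$ is c\`adl\`ag and $\rise(U-V^k)\to0$.
\end{dfn}

Simple integrals are trackable, and stopping preserves trackability. Trackers are continuous, so a trackable process typically has no upward jumps.

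\begin{lem}\label{l.basic}
\begin{itemize}
\item[\rm(a)] A countable union of negligible sets is negligible.
\item[\rm(b)] If $G^j$ are trackable, $G^j_0=0$ and typically $G^j\ge-1$, then $\{G^j_T\to\infty\}$ is negligible.
\item[\rm(c)] If $U$ is trackable and typically $U_T\ge-L$, then typically $U_t\ge-L$ for all $t$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $M^{r,j,k}$ are the processes for the $r$-th set, use $2^{-j}+\sum_{r=1}^j2^{-r}M^{r,j,k}$.

(b) Let $V^{j,k}$ track $G^j$, and let $M^{j,k}$ be $1+V^{j,k}/2$ stopped at zero. Typically, for each $j$ and all large $k$, we have $V^{j,k}\ge G^j-\frac12$. Then $M^{j,k}$ is not stopped, and $\liminf_kM^{j,k}_T\ge G^j_T/2$. Now apply (a).

(c) Let $N$ be a negligible set outside which the tracking property and the bound on $U_T$ hold. For $0<q\in\T$, the set $\{\om:\om^q\in N\}$ is negligible, since $M_q(\om)=M_T(\om^q)$ for every capital process. Suppose that $\om^q\notin N$. The trackers are constant on $[q,T]$ along $\om^q$, so
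$$
U_{q-}(\om)=U_{q-}(\om^q)\ge U_T(\om^q)\ge-L.
$$
The claim follows from (a) and right-continuity.
\end{proof}

\subsection{Regularity of lower limits}

For the rest of this section, $U^1,U^2,\dots$ are trackable processes with values in $[0,1]$ and trackers $V^{i,k}$. We call them \emph{assets}. Set
$$
Z^m:=\inf_{i\ge m}U^i,\qquad Z:=\sup_mZ^m,\qquad
S_t:=\limsup_{s\downarrow t,\ s>t,\ s\in\T}Z_s\quad(t<T),\qquad S_T:=Z_T,
$$
and $Z^m_{T+}:=Z^m_T$. The process $S$ is progressively measurable, because the filtration is right-continuous. Typically, each $Z^m$ is upper semicontinuous from the right.

The ``first time'' after a stopping time $\tau$ at which a strict inequality holds means the infimum of such $t\in\T$ with $t>\tau$, capped at $T$. This is a stopping time on all of $\Om$. When several assets are eligible, we choose the least index.

A \emph{portfolio} makes a bounded number of successive rounds. In each it buys one unit of an asset at a stopping time and sells it at a later one. Its gain process is trackable: replace each $U^i$ by $V^{i,k}$, and note that only finitely many assets are used on each path. In the next proof, assets are bought below $a$ and sold at the first time they exceed $b$, for rationals $a<b$. A completed round gains at least $b-a$, and the gain process stays above $-1$. By Lemma \ref{l.basic}(b), it is then negligible that the number of completed rounds tends to infinity along a sequence of such portfolios.

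The first part of the next lemma is Doob's upcrossing argument. The third is a pathwise form of Meyer's theorem on increasing limits of right-continuous supermartingales.

\begin{lem}\label{l.reg}
\begin{itemize}
\item[\rm(i)] Typically, each $Z^m$ has one-sided limits everywhere, and $Z$ has one-sided limits along $\T$. In particular, $S$ is c\`adl\`ag.
\item[\rm(ii)] Typically, $Z^m_{t+}\le Z^m_t$ for all $m,t$, and $Z^m_t\le Z^m_{t-}$ for all $m$ and $t>0$.
\item[\rm(iii)] For each stopping time $\tau\le T$, typically $S_\tau=\sup_mZ^m_{\tau+}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Consider the portfolio that, at each point of $\T_j$ where it holds nothing and $Z^m<a$, buys an asset of index at least $m$ and price below $a$. It completes a round for each upcrossing of $[a,b]$ by $Z^m$ whose low point lies in $\T_j$. By upper semicontinuity from the right, low points can be moved into $\T$. Letting $j\to\infty$ shows that typically $Z^m$ has finitely many upcrossings. Any finite family of upcrossings of $Z$ along $\T$ consists of upcrossings of $Z^j$ along $\T_j$ for all large $j$. So taking $m=j\to\infty$ gives the statement for $Z$.

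For (ii) and (iii), given a stopping time $\tau$, let $G^j$ be the following portfolio of at most $j$ rounds. The first round starts at $(\tau+1/j)\wedge T$, and each further round starts when the previous one ends. At the start of a round, take the largest $m'\le j$ with $Z^{m'}<a$ and buy an asset of index at least $m'$ and price below $a$. If there is no such $m'$, stop trading.

(ii) The first inequality is upper semicontinuity. Suppose that $Z^m_{t-}<a<b<Z^m_t$. Choose $q\in\T$, $q<t$, with $Z^m<a$ on $[q,t)$, and take $\tau=q$. For large $j$, every round starting before $t$ buys an asset $U^i$ with $i\ge m$. Since $U^i_{t-}\ge U^i_t>b$, the round ends before $t$. Thus all $j$ rounds are completed. There are only countably many triples $(q,a,b)$.

(iii) The inequality $\ge$ is clear, and so is equality on $\{\tau=T\}$. Suppose that $\tau<T$ and $\sup_mZ^m_{\tau+}<a<b<S_\tau$. We show by induction on $n$ that, as $j\to\infty$, the $n$-th round starts at times that tend to $\tau$ from above. This is true for $n=1$. If it is true for $n$, then the index bought in that round tends to infinity, because each $Z^m$ is below $a$ just after $\tau$. For every $q\in\T$ slightly larger than $\tau$ we have $Z_q>b$, so $U^i_q>b$ for all large $i$. Hence the round ends by time $q$ for large $j$, which proves the claim for $n+1$. The number of completed rounds therefore tends to infinity.
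\end{proof}

\subsection{Diagonalization}

\begin{prop}\label{p.track}
The process $S$ is trackable. Moreover, $S_T=\liminf_iU^i_T$, and typically $S_0\le\liminf_iU^i_0$.
\end{prop}

\begin{proof}
The last assertion follows from Lemma \ref{l.reg}(ii) and (iii). We construct the trackers. All pathwise statements below are made outside a countable union of negligible sets.

\step1 Fix $l\ge1$ and $\delta=\delta_l:=2^{-l}$. Let $\tau_0:=0$, and let $\tau_{n+1}$ be the first time after $\tau_n$ at which $|S-S_{\tau_n}|>\delta$. Since $S$ is c\`adl\`ag, these times increase strictly and reach $T$ in finitely many steps. We have $|S-S_{\tau_n}|\le\delta$ on $[\tau_n,\tau_{n+1})$. For $\tau_n<T$, Lemma \ref{l.reg} also gives
\begin{equation}\label{e.jump}
S_{\tau_{n+1}}=\sup_mZ^m_{\tau_{n+1}+}\le\sup_mZ^m_{\tau_{n+1}-}\le S_{\tau_{n+1}-}\le S_{\tau_n}+\delta.
\end{equation}

For $m,k\ge1$ define a simple integral $W^{l,m,k}$ by trading as follows on each $[\tau_n,\tau_{n+1}]$ with $n<k$. Wait until the first point $\beta\in\T_m$ strictly after $\tau_n$. If $\beta<\tau_{n+1}$, choose $i\ge m$ with $U^i_\beta<Z^m_\beta+1/m$. Follow the increments of $V^{i,k}$ until $\tau_{n+1}$, or until the gain since $\beta$ equals $\pm2\delta$ if that happens earlier. With $\Delta_n$ denoting the increment over $[\tau_n,\tau_{n+1}]$, we claim that
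\begin{equation}\label{e.local}
\liminf_{m\to\infty}\ \liminf_{k\to\infty}\ \Delta_nW^{l,m,k}\ge\Delta_nS.
\end{equation}

\step2 To prove \eqref{e.local}, assume $\tau_n<T$ and write $x:=S_{\tau_n}$, $\tau':=\tau_{n+1}$. There is nothing to show if $S_{\tau'}\le x-2\delta$. Otherwise choose a rational $a$ with
$$
x-2\delta<a<\min(x-\delta,S_{\tau'}).
$$
Then $S>a$ on $[\tau_n,\tau']$. We show that $Z^m\ge a$ on $(\tau_n,\tau']$ for large $m$.

Let $\rho_m$ be the first time after $\tau_n$ at which $Z^m<a$. These stopping times increase to a stopping time $\rho$. If the assertion fails, then $\rho_m\le\tau'$ and $Z^m_{\rho_m+}\le a$ for every $m$. Thus $Z^m_{\rho_{m'}+}\le a$ for all $m'\ge m$, and so $Z^m_{\rho+}\le a$ or $Z^m_{\rho-}\le a$. In both cases $Z^m_{\rho+}\le a$, by Lemma \ref{l.reg}(ii). Lemma \ref{l.reg}(iii), applied to the countably many stopping times $\rho$ indexed by $(l,n,a)$, gives $S_\rho\le a$. This is a contradiction.

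As $m\to\infty$, we have $\beta<\tau'$ eventually, and $U^i_\beta\le Z_\beta+1/m\to x$. So for large $m$,
$$
U^i_t-U^i_\beta\ge a-U^i_\beta>-2\delta\quad\text{on }[\beta,\tau'].
$$
For such $m$ and all large $k$, the tracker does not reach the lower stopping level. Hence
$$
\liminf_k\Delta_nW^{l,m,k}\ge\min\big(2\delta,\ Z^m_{\tau'+}-U^i_\beta\big).
$$
Now \eqref{e.local} follows from \eqref{e.jump}.

\step3 Define the non-decreasing adapted processes
$$
D^{l,m,k}_t:=\sum_{n:\,\tau_{n+1}\le t}(\Delta_nS-\Delta_nW^{l,m,k})^+,\quad
D^{l,m}_t:=\limsup_kD^{l,m,k}_t,\quad
R^l_t:=\sup\{m:D^{l,m}_t>\delta_l\},
$$
with $\sup\emptyset:=0$. By \eqref{e.local}, $D^{l,m}_T\to0$ as $m\to\infty$, so $R^l_T<\infty$. The finitely many possible jump times of $D^{l,m,k}$ do not depend on $k$. Therefore, for fixed $l$ and $m$,
\begin{equation}\label{e.unif}
D^{l,m,k}_t\le D^{l,m}_t+\delta_l\quad\text{for all }t,\text{ if }k\text{ is large}.
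\end{equation}

We define the tracker $W^k$ in stages $l=k,k-1,\dots,1$. Put $s_k:=0$. Given $s_l$, set
$$
m_l:=1+R^{l+1}_{s_l},\qquad s_{l-1}:=\inf\{t\ge s_l:D^{l,m_l,k}_t>2\delta_l\}\wedge T,
$$
where $m_l:=1$ on paths with $R^{l+1}_{s_l}=\infty$. On $[s_l,s_{l-1}]$, let $W^k$ follow the increments of $W^{l,m_l,k}$. After $s_0$ it does not trade. This is a simple integral on all of $\Om$.

Each jump of $D^{l,m,k}$ is at most $3\delta_l$, so $D^{l,m_l,k}_{s_{l-1}}\le5\delta_l$ if $s_l<s_{l-1}$. Within one interval $[\tau_n,\tau_{n+1}]$, the process $S$ rises by at most $2\delta_l$, and $W^{l,m,k}$ falls by at most $4\delta_l$. A subinterval of a stage consists of complete intervals and at most two incomplete ones. So the rise of $S-W^k$ during stage $l$ is at most $17\delta_l$. Consequently,
\begin{equation}\label{e.rise}
s_{l_0}=T\quad\text{implies}\quad\rise(S-W^k)\le17\cdot2^{-l_0}.
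\end{equation}

\step4 Fix $l_0\ge1$ and a typical path. We show that $s_{l_0}=T$ for all large $k$. The numbers $b_l:=1+R^{l+1}_T$ are finite, do not depend on $k$, and satisfy $m_l\le b_l$. Put $l_1:=l_0+b_{l_0}$. Take $k>l_1$ so large that \eqref{e.unif} holds for all $l_0\le l\le l_1$ and $m\le b_l$.

Suppose that $s_{l_0}<T$. For $l_0<l\le l_1$ we then have $D^{l,m_l,k}_{s_{l-1}}>2\delta_l$, and hence $D^{l,m_l}_{s_{l-1}}>\delta_l$. This means that $R^l_{s_{l-1}}\ge m_l$, so $m_{l-1}>m_l$. It follows that
$$
m_{l_0}\ge m_{l_1}+b_{l_0}>b_{l_0},
$$
which is impossible. By \eqref{e.rise}, $\rise(S-W^k)\to0$.
\end{proof}

\section{Proofs of the duality theorems}\label{s.proofs}

For each $s\in\T$, fix a countable algebra $\cF^\circ_s$ that generates $\cF^X_s$.

\subsection{Duality on analytic sets}

\begin{proof}[Proof of Theorem \ref{t.main}]
\step1 Consider the Borel functions $\ell$, $w$-bounded below, for which there is a countable $\cG_0\subset\cG$ with $\sigma_{\cQ(\cG_0)}(\ell)\le0$. This class contains $\cG+\cJ$. By Fatou's lemma it is closed under lower limits with a common lower bound $-Cw$, so it contains $\hcI(\cG)$. Thus, for each real $c>\Phi(\xi;\hcI(\cG))$, some countable $\cG_0$ satisfies $\sigma_{\cQ(\cG_0)}(\xi)\le c$. Taking a union over rational $c$, we obtain a countable $\cG_0$ with $\sigma_{\cQ(\cG_0)}(\xi)\le\Phi(\xi;\hcI(\cG))$.

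\step2 Let $\cE_0\subset\cE$ be the countable family
$$
\pm\one_{A\cap\{|X_s|\le n\}}(X^i_T-X^i_s),\qquad s\in\T,\ A\in\cF^\circ_s,\ n\in\N,\ i\le d.
$$
Suppose that $\E_Q[w]<\infty$ and that $\E_Q[\ell]\le0$ for all $\ell\in\cE_0$. A monotone class argument gives $X_s=\E_Q[X_T|\cF^X_s]$ for $s\in\T$. By right-continuity and backward martingale convergence, $Q\in\cM$.

\step3 Let $\cG_0\subset\cG$ be countable, and let $c\ge\sigma_{\cQ(\cG_0)}(\xi)$ be real. Let $(g_n)$ enumerate the functions $\gamma/w$ with $\gamma\in\cG_0\cup\cE_0$. Let $\cA$ consist of the bounded $f$ with $wf\le\ell$ for some $\ell\in\hcI(\cG)$. The hypotheses of Lemma \ref{l.sep} hold.

The functions $f_j:=((\xi-c)/w)\wedge j$ are bounded and upper semianalytic. If $f_j\notin\cA$, take $\mu$ from the lemma and let $Q$ be the probability proportional to $w^{-1}\,d\mu$. Then $\E_Q[w]<\infty$, and $Q\in\cQ(\cG_0)$ by Step 2. But $\E_Q[\xi]>c$, a contradiction. So there are $\ell_j\in\hcI(\cG)$ with $\ell_j\ge wf_j$. Their lower limit $\ell$ belongs to $\hcI(\cG)$ and satisfies $c+\ell\ge\xi$. With Step 1, this proves \eqref{e.min} and attainment. Formula \eqref{e.dual} follows for countably determined $\cG$.

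\step4 A countably generated cone is countably determined. Suppose next that all $\gamma/w$ are lower semicontinuous. The sets $O_\gamma:=\{\mu:\mu(\gamma/w)>0\}$ are open in the space of Borel probabilities on $\Om$, which is separable and metrizable. So countably many of them have the same union as all of them. If $\E_Q[w]<\infty$, then $\E_Q[\gamma]>0$ exactly when the probability proportional to $w\,dQ$ lies in $O_\gamma$. Hence $\cG$ is countably determined.
\end{proof}

\subsection{Duality with two limits}

\begin{proof}[Proof of Theorem \ref{t.two}]
Under $Q\in\cM$, a capital process is a non-negative local martingale. Two applications of Fatou's lemma give $\sigma_\cM\le\Phi_2$.

\step1 Let $\cA$ be the set of bounded functions $f$ for which some trackable $U$ typically satisfies $U_0\le0$ and $U_T\ge f$. We verify condition (b) of Lemma \ref{l.sep}. Let $f_i\in\cA$ increase to $f$, with $|f_i|\le L$ for some $L>0$, and let $U^i$ be corresponding processes. By Lemma \ref{l.basic}(c), typically $U^i\ge-L$. Stop $U^i$ at the first time it exceeds $L$. Since it has no upward jumps, it now typically takes values in $[-L,L]$, and still $U^i_T\ge f_i$. Truncation makes these bounds hold on every path. After an affine rescaling, Proposition \ref{p.track} shows that $f\in\cA$.

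\step2 Put $\rho_n:=\inf\{t:|X_t|\ge n\}\wedge T$. Let the functions $g_n$ of Lemma \ref{l.sep} enumerate
$$
\pm\one_A(X^i_{\rho_n}-X^i_{s\wedge\rho_n}),\qquad s\in\T,\ A\in\cF_s^\circ,\ n\in\N,\ i\le d.
$$
These are bounded terminal values of simple integrals, so condition (a) holds.

Let $c>\sigma_\cM(\xi)$ be real and $j\in\N$. Suppose that $\xi\wedge j-c\notin\cA$. The lemma gives $\mu$ with $\mu(\xi)>c$, under which each $X_{\cdot\wedge\rho_n}-X_0$ is a martingale. For large $n$, let $Q_n$ be the law of $X_{\cdot\wedge\rho_n}$ under $\mu(\,\cdot\mid|X_0|<n)$. Stability under stopping gives $Q_n\in\cM$. Moreover, $\E_{Q_n}[\xi]\ge\mu(\xi\one_{\{X_*<n\}})>c$ for large $n$, a contradiction.

\step3 So there is a trackable $U^j$ with typically $U^j_0\le0$ and $c+U^j_T\ge\xi\wedge j$. By Lemma \ref{l.basic}(c), typically $c+U^j\ge0$. Let $V^{j,k}$ be its trackers, let $\ve>0$, and let $M^{j,k}$ be $c+\ve+V^{j,k}$ stopped at zero. Outside a negligible set $N$, for each $j$ and all large $k$, this process is not stopped and $M^{j,k}_T\ge\xi\wedge j$. Let $\widetilde M^{j,k}$ be capital processes showing that $N$ is negligible. Then
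$$
\liminf_j\liminf_k\big(M^{j,k}_T+\ve\widetilde M^{j,k}_T\big)\ge\xi\quad\text{on all of }\Om.
$$
Hence $\Phi_2(\xi)\le c+2\ve$.
\end{proof}

\begin{rem}
If $\xi$ is bounded, one value of $j$ suffices in Step 3. A single limit then superhedges $\xi$ outside a set that is null under every martingale measure. The second limit is needed only for that set.
\end{rem}

\section{Counter-examples}\label{s.counter}

\subsection{One limit on continuous paths}

We use two standard results on Polish spaces.
\begin{itemize}
\item If $E\subset Y\times Y'$ is Borel, then $\{y:E_y\text{ is non-meager}\}$ is Borel \cite[Theorem 16.1]{Ke}.
\item The Galvin--Prikry theorem \cite[Theorem 19.11]{Ke}: given a finite Borel partition of the space of infinite subsets of $\N$, every infinite set has an infinite subset all of whose infinite subsets lie in one class.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t.sharp}{\rm(i)}]
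\step1 \emph{The set.} For $m\ge1$ let $J_m:=[2^{-m},2^{1-m}]$. Choose times
$$
2^{-m}=t_{m,0}<t_{m,1}<\cdots\uparrow2^{1-m},
$$
and put $K^m:=(-1)^i4^m$ on $(t_{m,i},t_{m,i+1}]$. For $2^{-m}\le t<2^{1-m}$, the integral $Y^m_t:=\int_{2^{-m}}^tK^m\,dX$ is a finite sum. Let $\vartheta_m$ be the first time that $|Y^m|=1$, and define
$$
f_m:=\liminf_{t\uparrow2^{1-m}}Y^m_{t\wedge\vartheta_m}\in[-1,1],\qquad
\Pi_n:=\prod_{m\le n}(1+f_m/2),
$$
$$
A:=\{X_0=1,\ \sup_t|X_t-1|<\tfrac12,\ \Pi_n\to\infty\}.
$$
Under any $Q\in\cM$ we have $\E_Q[f_m|\cF_{2^{-m}}]=0$. Thus $\E_Q[\Pi_n]=1$, and $Q(A)=0$ by Fatou's lemma.

Clearly $\Phi_1(\one_A)\le1$. Suppose that capital processes $M^k$ start at $c<1$ and satisfy $\liminf_kM^k_1\ge1$ on $A$. Stop them when they reach $1$, and also when $X$ leaves $(\frac12,\frac32)$. They then extend to capital processes with values in $[0,1]$ on the space of all continuous paths starting at $1$. We work on that space, and fix $0<\eta<(1-c)/8$.

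\step2 \emph{A family of laws.} Let $\Lambda$ be the countable discrete set of finite sequences $a=(a_1,\dots,a_r)$ of positive rationals with sum $1$. Let $R_{m,a}$ be the law of the continuous Gaussian martingale on $J_m$, started at zero, whose variance grows linearly by $16^{-m}a_i/2$ on each of
$$
[t_{m,2i-2},t_{m,2i-1}]\quad\text{and}\quad[t_{m,2i-1},t_{m,2i}],\qquad i\le r,
$$
and is constant afterwards. Under $R_{m,a}$, the process $Y^m$ is a time-changed Brownian motion run for total time one. So $f_m$ has a symmetric non-degenerate law $\nu$ that does not depend on $m$ or $a$.

A \emph{parameter} is a triple $z=(B,\ve,\lambda)$, where $B=\{m_0<m_1<\cdots\}$ is an infinite set of positive integers, $\ve=(\ve_n)_{n\ge0}$ is a sequence of signs, and $\lambda=(\lambda^n)_{n\ge0}$ is a sequence in $\Lambda$. The shift $\theta$ deletes the first entry of each of these. Under $P_z$, let $X_0=1$ and let the increment paths on the intervals $J_m$ be independent. They have law
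$$
(1+\ve_nf_{m_n})\,dR_{m_n,\lambda^n}\quad\text{on }J_{m_n},
$$
and vanish on $J_m$ for $m\notin B$. By Doob's inequality, the increment path on $J_m$ exceeds $2^{-m}$ in modulus with probability at most $2\cdot4^{-m}$. So $P_z$ is a law on continuous paths, and it is Borel in $z$. There is also an $m_*$ such that $P_z(\sup_t|X_t-1|<\frac12)\ge1-\eta$ whenever $m_0\ge m_*$.

Let $\kappa$ be the law of independent signs with $\kappa(\ve_n=1)=3/4$. Under $\int P_z\,\kappa(d\ve)$, the $f_{m_n}$ are independent with law $(1+x/2)\nu(dx)$. By Jensen's inequality,
$$
\int(1+x/2)\log(1+x/2)\,\nu(dx)>0.
$$
Their joint law under $P_z$ depends only on $\ve$. The law of large numbers thus gives a set of $\ve$ of full $\kappa$-measure on which $P_z(\Pi_n\to\infty)=1$ for all $B$ and $\lambda$. Put $F^k(z):=\E_{P_z}[M^k_1]$. For such $\ve$, Fatou's lemma yields
\begin{equation}\label{e.success}
\liminf_kF^k(B,\ve,\lambda)\ge1-\eta\quad\text{for all $\lambda$ and all $B$ with }m_0\ge m_*.
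\end{equation}

\step3 \emph{The gain in one interval.} Let $\bar z$ be $z$ with the sign $\ve_0$ reversed. We claim that
\begin{gather}
\lim_nF^k(\theta^nz)=c,\label{e.F1}\\
F^k(z)+F^k(\bar z)=2F^k(\theta z),\label{e.F2}\\
\inf_{\lambda^0\in\Lambda}|F^k(z)-F^k(\theta z)|=0.\label{e.F3}
\end{gather}
Write $M=M^k=c+H\cdot X$. Since $F^k(\theta^nz)=\E_{P_z}[M_{2^{1-m_n}}]$, continuity of $M$ at zero gives \eqref{e.F1}.

Let $m=m_0$ and $a=\lambda^0$. Define $P^a$ in the same way as $P_z$, but with $R_{m,a}$ on $J_m$. Under $P^a$, $M$ is a bounded martingale on $J_m$. If $\Delta M$ is its increment there, then
$$
F^k(z)=F^k(\theta z)+\ve_0\E_{P^a}[f_m\Delta M],
$$
which proves \eqref{e.F2}. Moreover,
$$
\E_{P^a}[f_m\Delta M]=\E_{P^a}\int_{J_m}H_tK^m_t\one_{\{t\le\vartheta_m\}}\,d\langle X\rangle_t,
\qquad
\E_{P^a}\int_{J_m}H_t^2\,d\langle X\rangle_t\le1.
$$
Let $I_i:=(t_{m,2i-2},t_{m,2i})$, and let $p_i$ be the $P^a$-probability that $H$ jumps in $I_i$. The first integral vanishes over $I_i$ unless $H$ jumps in $I_i$ or $\vartheta_m\in I_i$. The Cauchy--Schwarz inequality gives
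\begin{equation}\label{e.cs}
|\E_{P^a}[f_m\Delta M]|^2\le\sum_ia_ip_i+\max_ia_i.
\end{equation}
With $\theta z$ and $m$ fixed, $p_i$ depends only on $a_1,\dots,a_i$. Given a rational $\zeta>0$, choose recursively
$$
a_i:=\min\Big(\zeta2^{-j_i},\ 1-\sum_{i'<i}a_{i'}\Big),\qquad j_i:=\#\{i'<i:p_{i'}>\zeta\},
$$
until the sum equals one. If this never happened, then $p_i>\zeta$ for infinitely many $i$. But the infinite sequence $(a_i)$ would be summable and would still define a law on continuous paths. On each path $H$ has finitely many jumps, so $p_i\to0$ by dominated convergence. Hence the recursion ends and $a\in\Lambda$.

The indices with $p_i>\zeta$ have distinct values of $j_i$, so their total weight is at most $2\zeta$. The right side of \eqref{e.cs} is thus at most $4\zeta$. This proves \eqref{e.F3}.

\step4 \emph{Essential infima for category.} Define
$$
v^k(B,\ve):=\inf\{y:\ \{\lambda:F^k(B,\ve,\lambda)<y\}\text{ is non-meager}\},
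\qquad\phi:=\liminf_kv^k.
$$
These are Borel functions with values in $[0,1]$, and $F^k(B,\ve,\cdot)\ge v^k(B,\ve)$ on a comeager set. Since $\Lambda$ is countable and discrete, \eqref{e.F3} implies
$$
v^k(B,\ve)\le v^k(\theta B,\theta\ve).
$$
For $y>c$, \eqref{e.F1} and Baire's theorem give an $n$ such that $\{\lambda:F^k(\theta^nz)<y\}$ is non-meager. Then $v^k(\theta^nB,\theta^n\ve)\le y$. It follows that $v^k\le c$ everywhere.

Therefore $\phi_n:=\phi(\theta^nB,\theta^n\ve)$ increases to a limit $\phi_\infty\le c$. Let $\bar\phi_n$ be $\phi_n$ evaluated with the sign $\ve_n$ reversed. Then $\bar\phi_n\le\phi_{n+1}\le\phi_\infty$.

\step5 \emph{Choice of $B$.} Put $\psi(B):=\int\phi(B,\ve)\,\kappa(d\ve)$. By the Galvin--Prikry theorem, there are infinite sets $[m_*,\infty)\supset B_0\supset B_1\supset\cdots$ such that $\psi$ oscillates by at most $\eta4^{-n}$ on the infinite subsets of $B_n$. Fix $B=\{m_0<m_1<\cdots\}$ with $m_n\in B_n$. Since $\kappa$ is shift-invariant,
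$$
\E_\kappa[\phi_\infty-\phi_n]=\lim_{n'\to\infty}\psi(\theta^{n'}B)-\psi(\theta^nB)\le\eta4^{-n}.
$$
Reversing one sign leaves $\phi_\infty$ unchanged and changes $\kappa$ by a density of at most $3$. Hence
$$
\E_\kappa\sum_{n\ge0}2^n(\phi_\infty-\bar\phi_n)\le6\eta.
$$
Fix $\ve$ for which this sum is at most $6\eta$ and \eqref{e.success} holds.

\step6 \emph{Contradiction.} By \eqref{e.success} and Baire's theorem, there are $k_0$ and a cylinder $C$, prescribing $\lambda^0,\dots,\lambda^{u-1}$, such that $F^k(z)\ge1-2\eta$ for all $k\ge k_0$ and comeager many $\lambda\in C$. Iterating \eqref{e.F2} gives
$$
F^k(z)=2^uF^k(\theta^uz)-\sum_{n<u}2^nF^k\big(\overline{\theta^nz}\big).
$$
For comeager many $\lambda$, each subtracted value of $F^k$ is at least the corresponding value of $v^k$. The first term depends on $\lambda$ only through $\theta^u\lambda$. So it is arbitrarily close to $2^uv^k(\theta^uB,\theta^u\ve)$, or smaller, on a non-meager subset of $C$. Thus, for $k\ge k_0$, the right side remains at least $1-2\eta$ when $F^k$ is replaced by $v^k$ throughout. Taking the lower limit in $k$, we find
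$$
1-2\eta\le2^u\phi_u-\sum_{n<u}2^n\bar\phi_n
=\phi_u+\sum_{n<u}2^n(\phi_u-\bar\phi_n)\le c+6\eta.
$$
This contradicts the choice of $\eta$.
\end{proof}

\subsection{Countably many limits with jumps}

\begin{proof}[Proof of Theorem \ref{t.sharp}{\rm(ii)}]
For $t\in(0,1)$ let $\om_t^\pm:=1\pm\one_{[t,1]}$, and put $\ell^\pm(t):=\ell(\om_t^\pm)$. If $\ell=(H\cdot X)_1$ with $H$ simple, then $\ell^\pm(t)=\pm H_t(\om^*)$, where $\om^*\equiv1$. So $\ell^\pm$ are step functions with sum zero. A lower limit is superadditive and raises the Baire class by at most two. By transfinite induction, for every countable $\alpha$ there is a countable $\beta$ such that, for all $\ell\in\cI_\alpha$, the functions $\ell^\pm$ are of Baire class at most $\beta$ and $\ell^++\ell^-\le0$.

The Borel hierarchy is strict \cite[Theorem 22.4]{Ke}. Hence some Borel set $E\subset(0,1)$ is not of the form $\{\ell^+>0\}$ with $\ell\in\cI_\alpha$. Let $h$ equal $1$ on $E$, $-1$ on $(0,1)\setminus E$, and $0$ at the endpoints. Set
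$$
\tau:=\inf\{t:X_t\ne1\}\wedge1,\qquad\xi:=h(\tau)(X_\tau-1).
$$
Under $Q\in\cM$, $\xi$ is the stochastic integral of the bounded predictable process $h\one_{(0,\tau]}$ against a bounded martingale. So $\sigma_\cM(\xi)=0$.

If $c+\ell\ge\xi$ with $\ell\in\cI_\alpha$, then
$$
h-c\le\ell^+\le-\ell^-\le h+c\quad\text{on }(0,1).
$$
For $c<1$ this would give $E=\{\ell^+>0\}$. Since $\xi\le1$, we conclude that $\Phi(\xi;\cI_\alpha)=1$.
\end{proof}

\subsection{Uncountably many constraints}

\begin{exm}\label{ex.count}
Identify $[0,1]$ with a set $\Om$ of constant paths, and take $w=1$. Let $\cG$ be generated by the indicators of the closed nowhere dense sets. Every probability charges such a set, so $\cQ(\cG)=\emptyset$. By Baire's theorem, $\cQ(\cG_0)$ contains a Dirac measure for each countable $\cG_0$. Thus \eqref{e.min} gives $\Phi(0;\hcI(\cG))=0$, whereas $\sigma_{\cQ(\cG)}(0)=-\infty$.
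\end{exm}

\section{Financial applications}\label{s.fin}

\begin{exm}[Prescribed marginals]
Let $T\in\cT\subset[0,T]$, and let $\mu_t$, $t\in\cT$, be probabilities on $\R^d$, where $\mu_T$ has a first moment. Take $w=1+|X_T|$, and let $\cG$ be spanned by the functions $g(X_t)-\mu_t(g)$ with $t\in\cT$ and $g$ bounded and continuous. Then $\cQ(\cG)$ is the set of all martingale measures on $\Om$ with these marginals.

The cone is countably determined if $\cT$ is countable. It is also countably determined if $\cT=[0,T]$ and $t\mapsto\mu_t$ is weakly right-continuous, because the marginals on $\T$ then determine the others. In both cases \eqref{e.dual} holds on every analytic prediction set. Examples are the whole Skorokhod space, the continuous paths, and any set given by a Borel condition on the realized variance.
\end{exm}

\begin{exm}[Fundamental theorem]
Let $\cG$ be countably determined. Applying \eqref{e.dual} to $\xi=0$ shows that exactly one of the following holds: $\cQ(\cG)$ is non-empty, or some $\ell\in\hcI(\cG)$ satisfies $\ell\ge1$ on $\Om$.
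\end{exm}

\begin{exm}[Game-theoretic expectation]
On the non-negative continuous paths starting at $1$, Vovk's upper expectation \cite{V16} is the price obtained from the full closure of capital processes under lower limits, in the raw filtration. Delaying a simple integrand by $1/n$ makes it simple in the raw filtration, and the delayed integrals converge uniformly on each path. Adding an arbitrarily small amount of capital and stopping at zero keeps them admissible. So this upper expectation lies between $\sigma_\cM$ and $\Phi_2$. By Theorem \ref{t.two} it equals $\sigma_\cM$ for all non-negative upper semianalytic payoffs, which extends the lower semicontinuous case of \cite{V16}.
\end{exm}

\end{document}
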